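\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.4cm]{geometry}

\title{Homotopy type of the $J$-unitary Fredholm operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\UM}{{\mathbb U}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\FU}{{\mathbb F}{\mathbb U}}
\newcommand{\GU}{{\mathbb G}{\mathbb U}}
\newcommand{\GI}{{\mathbb G}{\mathbb I}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Uu}{{\cal U}}
\newcommand{\Vv}{{\cal V}}
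\newcommand{\one}{{\bf 1}}
\newcommand{\hK}{\widehat{\cal K}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Sig}{{\rm Sig}}
\newcommand{\Sec}{{\rm Sec}}
\newcommand{\SF}{{\rm SF}}
\newcommand{\IN}{{\rm IN}}
\newcommand{\ess}{{\rm ess}}
\newenvironment{pf}{\noindent{\bf Proof.} }{\hfill$\Box$\par\vspace{.2cm}}

\begin{document}

\maketitle

\begin{abstract}
Given a closed subset $\Sigma$ of the unit circle, a $J$-unitary operator $T$ on a Krein space is called $\Sigma$-Fredholm if $T-z\,\one$ is Fredholm for all $z\in\Sigma$. Up to explicitly characterized components, which do not occur for connected $\Sigma$, these operators are shown to be homotopy equivalent to the space of maps from $\Sigma$ to the stable unitary group. For $\Sigma=\SM^1$ the same holds for the essentially $\SM^1$-gapped operators. Hence the signature labels their components, the intersection index classifies their loops, and all their homotopy groups are $\ZM$. The four kinds of Real symmetry are covered as well. This answers a question of Schulz-Baldes and Villegas-Blas.

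\vspace{.1cm}

\noindent MSCN: 47B50, 47A53, 19K56, 58J30
\end{abstract}

\section{Introduction and short overview}

Let $\Kk$ be a separable complex Hilbert space and $J$ a self-adjoint unitary on $\Kk$ with two infinite dimensional eigenspaces. The pair $(\Kk,J)$ is a Krein space, and the invertible bounded operators with $T^*JT=J$ form the group $\UM(\Kk,J)$ of $J$-unitaries \cite{AI}. This group is contractible, so topology only appears once a Fredholm condition is imposed. Schulz-Baldes \cite{SB} introduced two such conditions. The set $\FU$ of $\SM^1$-Fredholm operators consists of those $T$ for which $T-z\one$ is Fredholm for all $z\in\SM^1$. Its proper subset $\GU$ of essentially $\SM^1$-gapped operators consists of those with only discrete spectrum on $\SM^1$. For $T\in\GU$, let $\Sig(T)$ be the signature of $J$ on the sum of the generalized eigenspaces of the unit eigenvalues. The main theorems of \cite{SB} state that $\Sig$ is a homotopy invariant on $\GU$, and that it equals minus the spectral flow through $1$ of a loop of unitaries $z\mapsto V(\overline{z}\,T)$. The same unitaries define an intersection index $\IN(\Gamma,z)$ of Conley-Zehnder type for paths $\Gamma$. See \cite{DSW} for a monograph on these indices.

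\vspace{.2cm}

Schulz-Baldes and Villegas-Blas \cite{SV} added four kinds of Real symmetry and found secondary $\ZM_2$-invariants, which distinguish half-space topological insulators \cite{SV0}. For the analogous classes of $J$-hermitian operators they obtained a complete classification by a retraction to the spaces of Atiyah and Singer \cite{AS}. For $J$-unitaries they left open whether the invariants label the components, even without a symmetry \cite[Section~2.2]{SV}. They conjectured that the signature does so at least for unbounded $J$-isometries.

\vspace{.2cm}

The first main result of this work determines the full homotopy type, and does so for every non-empty closed set $\Sigma\subset\SM^1$. Let $\FU_\Sigma$ be the set of $J$-unitaries for which $T-z\one$ is Fredholm for all $z\in\Sigma$, and let $\UM_\ess(\Kk)$ be the set of unitaries $u$ for which $u-\one$ is Fredholm. Theorem~\ref{theo-main} states that
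$$
\Vv\,:\,\FU^*_\Sigma\;\longrightarrow\;C\bigl(\Sigma,\UM_\ess(\Kk)\bigr)\;,
\qquad
\Vv(T)(z)\;=\;V(\overline{z}\,T)\;,
$$
is a homotopy equivalence. With a Real symmetry, the same holds for the equivariant maps on the right. Here $\FU_\Sigma^*$ is $\FU_\Sigma$ without the components of the so-called rigid operators (Definition~\ref{def-rigid}). There are no rigid operators if $\Sigma$ is connected, in particular in the cases $\Sigma=\SM^1$ and $\Sigma=\{z\}$ of \cite{SB}. For disconnected $\Sigma$ their exclusion cannot be avoided in general (Section~\ref{sec-ex}), and their own homotopy type is not computed here. For a single point $\Sigma$, the target is the Fredholm Lagrangian Grassmannian, whose topology is known \cite{Fur,EP}.

\vspace{.2cm}

The second main result is that the inclusion $\GU\subset\FU$ is a homotopy equivalence (Theorem~\ref{theo-gapped}). Thus $\GU$ classifies the functor $X\mapsto K^{-1}(X\times\SM^1)$, or one of its Real versions. This gives all homotopy groups in the five cases (Corollary~\ref{coro-groups}), shows that the invariants of \cite{SB,SV} are complete (Corollary~\ref{coro-complete}), and yields the labelling of the unbounded operators (Corollary~\ref{coro-unb}). In contrast to the $J$-hermitian case, the space $\GU$ without symmetry is not simply connected.

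\vspace{.2cm}

The proof of Theorem~\ref{theo-main} has two parts. Section~\ref{sec-Fred} shows that every non-rigid family absorbs a hyperbolic summand, in the spirit of Voiculescu's theorem \cite{Voi}. Section~\ref{sec-real} shows that every unitary-valued function on $\Sigma$ is approximately a Schur complement of $z\mapsto V(\overline{z}\,S)$ for a single $J$-unitary $S$. This follows the pattern of the linearization of Atiyah and Bott \cite{AB} and uses transfer functions from systems theory \cite{BGK}. Two further ingredients are adaptations of known ideas. Lemma~\ref{lem-dich} is a Calkin algebra version of results on spectra of definite type \cite{LMM}, and Lemma~\ref{lem-hyp} is the classical perturbation to a uniformly expansive operator \cite{AI,AJT}. Section~\ref{sec-basic} contains preparations, Section~\ref{sec-gapped} treats $\GU$, and the appendix recalls standard facts on $\UM_\ess(\Kk)$.

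\vspace{.2cm}

\noindent {\bf Notations:} $\phi^*\psi$ is the scalar product, $P_\pm=\frac12(\one\pm J)$ and $A^\#=JA^*J$. An operator is $J$-skew if $A^\#=-A$. A frame is a linear isometry onto a subspace. The doubled Krein space is $(\hK,\hJ)=(\Kk\oplus\Kk,J\oplus(-J))$. The letter $X$ denotes a finite simplicial complex, a family is a norm continuous map on $X$, and $[X,Y]$ is the set of free homotopy classes. The components of $\SM^1\setminus\Sigma$ are called gaps.

\section{Basic analysis of $J$-unitaries with Real symmetry}
\label{sec-basic}

\subsection{Real Krein spaces}

A Real structure of kind $(\eta,\tau)\in\{-1,1\}^2$ is an antiunitary $\Theta$ on $\Kk$ with
$$
\Theta^2\;=\;\eta\,\one\;,\qquad \Theta J\;=\;\tau\,J\Theta\;.
$$
(In \cite{SV}, $\Theta$ is written as a real unitary times a complex conjugation.) Let $\UM(\Kk,J,\Theta)$ be the group of $J$-unitaries commuting with $\Theta$. The four kinds and the complex case, in which there is no $\Theta$, are treated together. One of these five cases is fixed throughout, and in the complex case all conditions involving $\Theta$ are to be omitted. If $\Theta$ is present, $\Sigma$ is supposed to be invariant under complex conjugation.

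\vspace{.2cm}

An isomorphism is a unitary intertwining the $J$'s and the $\Theta$'s. Adapted bases show that all Krein spaces of a given kind with two infinite dimensional eigenspaces are isomorphic. The automorphisms of $\Kk$ form the unitary group of $\Ran(P_+)$ if $\tau=-1$, and otherwise a product of two unitary groups over $\RM$, $\CM$ or the quaternions. By Kuiper's theorem \cite{Kui} these groups are contractible. So is $\UM(\Kk,J,\Theta)$, which retracts to the automorphisms by polar decomposition.

\vspace{.2cm}

An operator-valued function on $X\times\Sigma$ is called Real if $g(x,\overline{z})=\Theta g(x,z)\Theta^{-1}$.

\begin{lemma}
\label{lem-Kuiper}
{\rm (i)} The group $\Uu$ of continuous Real functions $X\times\Sigma\to\UM(\Kk,J)$ is connected.

\noindent {\rm (ii)} Let $\Lambda(x,z)\subset\hK$ be closed infinite dimensional subspaces with norm continuous projections and $\Theta\Lambda(x,z)=\Lambda(x,\overline{z})$. Then they have continuous Real frames $\Phi(x,z):\Kk\to\Lambda(x,z)$.
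\end{lemma}

\begin{pf}
A Real function is determined by its values for $\Im m(z)\geq0$, which are only constrained to commute with $\Theta$ at $z=\pm1$. The groups involved, with and without $\Theta$, are contractible Banach Lie groups and hence absolute retracts \cite{Pal}. Thus maps into them, and sections of their principal bundles, extend from closed subsets. The homotopy to $\one$ in (i) and the frames in (ii) can therefore be constructed over $z=\pm1$ and then extended.
\end{pf}

\subsection{Lagrangian subspaces and the unitary $V(T)$}

A subspace $\Lambda\subset\hK$ is Lagrangian if $\Lambda^\perp=\hJ\Lambda$. The Lagrangian subspaces are homeomorphically parametrized by the unitaries $u$ on $\Kk$ via
$$
\Lambda_u\;=\;\bigl\{(P_+\xi+P_-u\xi,\;P_+u\xi+P_-\xi)\;:\;\xi\in\Kk\bigr\}\;.
$$
The diagonal is $\Delta=\Lambda_\one$. The point $(\phi,\psi)\in\Lambda_u$ with parameter $\xi$ satisfies
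\begin{equation}
\label{eq-xi}
\xi\;=\;P_+\phi+P_-\psi\;,\qquad u\xi\;=\;P_+\psi+P_-\phi\;,\qquad \psi-\phi\;=\;J(u-\one)\xi\;.
\end{equation}
The graph of a $J$-unitary $T$ is $\Lambda_{V(T)}$, where
\begin{equation}
\label{eq-V}
V(T)\;=\;(P_+T+P_-)(P_++P_-T)^{-1}
\end{equation}
is the unitary of \cite{SB}, also known as the Potapov-Ginzburg transform \cite{AI}. The map $V$ is a homeomorphism onto the open set of those unitaries $u$ for which $P_++P_-u$ and $P_+u+P_-$ are invertible. By \eqref{eq-xi},
$$
T-\one\;=\;J\,(V(T)-\one)\,(P_++P_-T)\;,
$$
so $T-z\one$ is Fredholm or invertible if and only if $V(\overline{z}\,T)-\one$ is. Applying $\Theta$ to \eqref{eq-xi} shows
$$
\Theta\Lambda_u\;=\;\Lambda_{u^\theta}\;,\qquad \mbox{where }\;u^\theta\;=\;\Theta\,u^\tau\,\Theta^{-1}
$$
and $u^\tau$ is $u$ or $u^{-1}$. A unitary-valued function is called equivariant if $f(\overline{z})=f(z)^\theta$. For $T\in\UM(\Kk,J,\Theta)$, the function $z\mapsto V(\overline{z}\,T)$ is equivariant.

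\subsection{Reduction}

A unitary $W$ on an orthogonal sum $\Kk_1\oplus\Kk_2$ is called regular if $\one-W_{22}$ is invertible. Its reduction to $\Kk_1$ is then
$$
r(W)\;=\;W_{11}+W_{12}(\one-W_{22})^{-1}W_{21}\;.
$$
Since $r(W)-\one$ is a Schur complement of $W-\one$, one of these operators is Fredholm or invertible if and only if the other is. For the same reason, two successive reductions of regular unitaries compose to the reduction of a regular unitary.

\begin{lemma}
\label{lem-redhom}
For regular $W$, there is a path of unitaries $W_s$ from $W$ to $r(W)\oplus(-\one)$, depending continuously on $W$, which lies in $\UM_\ess$ if $W$ does. If $\Theta$ preserves $\Kk_1$ and $\Kk_2$, then $(W^\theta)_s=(W_s)^\theta$.
\end{lemma}

\begin{pf}
Let $P$ be the projection on $\Kk_2$ and $N_s=\one\oplus(1-s^2)^{1/2}\one$. For $s\in[0,1]$ set
$$
W_s\;=\;-sP+N_s(W^*-sP)^{-1}N_s\;.
$$
The inverse exists because $\one-sW_{22}$ is invertible. One has $W_0=W$, $W_1=r(W)\oplus(-\one)$ and $(W^*)_s=(W_s)^*$, which also gives the last claim. For $s<1$,
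\begin{align*}
W_s&=N_s^{-1}(W-sP)(\one-sPW)^{-1}N_s\;,\\
W_s-\one&=N_s^{-1}(\one+sP)(W-\one)(\one-sPW)^{-1}N_s\;.
\end{align*}
The second line shows that the Fredholm property is preserved. The first line and the identity
$$
\|N_s^{-1}(W-sP)\xi\|^2-\|N_s^{-1}(\one-sPW)\xi\|^2\;=\;\|W\xi\|^2-\|\xi\|^2\;=\;0
$$
show that $W_s$ is isometric. The same applies to $(W^*)_s$, so $W_s$ is unitary. The case $s=1$ follows by continuity.
\end{pf}

\begin{lemma}
\label{lem-red}
Let $\Kk_1\oplus\Kk_2$ be a direct sum of Krein spaces.

\noindent {\rm (i)} $W$ is regular if and only if $(\phi,\psi)\mapsto(P_+\phi_1+P_-\psi_1,\psi_2-\phi_2)$ maps $\Lambda_W$ bijectively onto $\Kk_1\oplus\Kk_2$. In this case $\Lambda_{r(W)}=\{(\phi_1,\psi_1):(\phi,\psi)\in\Lambda_W,\;\psi_2=\phi_2\}$.

\noindent {\rm (ii)} Let $S=\binom{A\;B}{C\;D}$ be $J$-unitary. Then $\one-D$ is invertible if and only if $V(S)$ is regular and $r(V(S))$ lies in the range of $V$. In this case $S^\flat=A+B(\one-D)^{-1}C$ is $J$-unitary and $r(V(S))=V(S^\flat)$.
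\end{lemma}

\begin{pf}
(i) By \eqref{eq-xi}, the map is $\xi\mapsto(\xi_1,J((W-\one)\xi)_2)$. It is triangular with diagonal entries $\one$ and $J(W_{22}-\one)$. Moreover, $\psi_2=\phi_2$ means $(W\xi)_2=\xi_2$, and then $(W\xi)_1=r(W)\xi_1$.

(ii) Let $\Nn$ be the kernel of the map $\ell(\phi,\psi)=\psi_2-\phi_2$ on the graph of $S$. The operator $\one-D$ is invertible if and only if $\ell$ is onto and $\phi_1$ maps $\Nn$ bijectively onto $\Kk_1$. By (i), $V(S)$ is regular if and only if the same holds with $P_+\phi_1+P_-\psi_1$ in place of $\phi_1$. Both maps on $\Nn$ are bijective as soon as $(\phi_1,\psi_1)$ maps $\Nn$ bijectively onto the graph of a $J$-unitary. This is so if $V(S)$ is regular with $r(V(S))=V(G)$, the graph being that of $G$. It is also so if $\one-D$ is invertible, the graph being that of $S^\flat$. Indeed, $S^\flat$ is $J$-isometric because $\psi_2=\phi_2$ on $\Nn$, and so is $(S^\flat)^\#=(S^\#)^\flat$.
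\end{pf}

\section{$\Sigma$-Fredholm operators}
\label{sec-Fred}

\subsection{Definition and basic properties}

Let $\FU_\Sigma$ be the open set of those $T\in\UM(\Kk,J,\Theta)$ for which $T-z\one$ is Fredholm for all $z\in\Sigma$. Such operators are called $\Sigma$-Fredholm. A Laurent polynomial $p\neq0$ is called admissible if it is real on $\SM^1$ and all its zeros in $\CM\setminus\{0\}$ lie in $\Sigma$. For $T\in\FU_\Sigma$, the operator $Jp(T)$ is then self-adjoint and Fredholm. Images in the Calkin algebra are denoted by $\check T$.

\begin{defini}
\label{def-rigid}
$T\in\FU_\Sigma$ is rigid if the essential spectrum of $Jp(T)$ is positive for some admissible $p$. The set of non-rigid operators is denoted by $\FU_\Sigma^*$.
\end{defini}

\begin{proposi}
\label{prop-rigid}
$\FU_\Sigma^*$ is a union of components of $\FU_\Sigma$. If $T$ is rigid, then $\sigma(\check T)\subset\SM^1$ and every direct summand of $T$ is rigid. If $\Sigma$ is connected, then $\FU^*_\Sigma=\FU_\Sigma$.
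\end{proposi}

\begin{pf}
Essential positivity is preserved along paths of self-adjoint Fredholm operators, and it passes to direct summands. If $F=Jp(T)$ is essentially positive, then $T^*FT=F$ shows that $\check F^{1/2}\check T\check F^{-1/2}$ is unitary, so $\sigma(\check T)\subset\SM^1\setminus\Sigma$. If $\Sigma$ is connected, there is thus exactly one gap, on which $p$ has a sign $\pm$. The operators $J((1-s)p(T)\pm s\one)$ are then self-adjoint and Fredholm for $s\in[0,1]$. Hence $\pm J$ is essentially positive, which is false.
\end{pf}

Let us call $(\lambda,c)$ a Weyl pair of $T$ if there are unit vectors $\phi_n$ tending weakly to $0$ with $(T-\lambda\one)\phi_n\to0$ and $\phi_n^*J\phi_n\to c$. Then $\lambda\notin\Sigma\cup\{0\}$ and $c\,(1-|\lambda|^2)=0$.

\begin{lemma}
\label{lem-dich}
Every $T\in\FU_\Sigma^*$ has

\noindent {\rm (a)} a Weyl pair $(\lambda,0)$ with $|\lambda|\leq1$, or

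\noindent {\rm (b)} two Weyl pairs $(\lambda_\pm,c_\pm)$ with $c_-<0<c_+$ and with $\lambda_\pm$ in the same gap.
\end{lemma}

\begin{pf}
Suppose that neither holds. If $\sigma(\check T)\not\subset\SM^1$, then by reflection symmetry a point of minimal modulus of $\sigma(\check T)$ lies in the open disc. As a boundary point of $\sigma(\check T)$ it belongs to a Weyl pair, which gives (a). Hence $\sigma(\check T)$ is a compact subset of $\SM^1\setminus\Sigma$ and meets finitely many gaps. For every Weyl pair one has $c\neq0$, and the sign of $c$ only depends on the gap of $\lambda$. Going around the circle, this sign changes an even number of times. Choose a point $e^{\imath\vartheta_k}\in\Sigma$ at each change. For a suitable overall sign, $p(e^{\imath\vartheta})=\pm\prod_k\sin(\frac12(\vartheta-\vartheta_k))$ is admissible and satisfies $p(\lambda)c>0$ for all Weyl pairs.

Set $F=Jp(T)$. There is an $n$ such that
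\begin{equation}
\label{eq-def}
\check F+n\,(\check T-z)^*(\check T-z)\;\geq\;\tfrac1n\qquad\mbox{for all }z\in\SM^1\;.
\end{equation}
Otherwise there would be $z_n\in\SM^1$ and unit vectors $\phi_n$, orthogonal to the first $n$ vectors of a basis, with $\phi_n^*F\phi_n+n\|(T-z_n\one)\phi_n\|^2<\frac1n$. A subsequence would give a Weyl pair with $p(\lambda)c\leq0$.

For $\rho>1$ let $Q_z=(\check T-\rho z)^{-1}$, so that $(\check T-z)Q_z=1+(\rho-1)zQ_z$. For $\rho$ close to $1$, \eqref{eq-def} gives
$$
Q_z^*\check FQ_z\;\geq\;\bigl(\tfrac1n-2n(\rho-1)^2\bigr)Q_z^*Q_z-2n\;\geq\;-2n\;.
$$
By the Neumann series and $T^*FT=F$, the average of the left side over $z\in\SM^1$ is $\check F/(\rho^2-1)$. Letting $\rho\to1$ yields $\check F\geq0$. As $\check F$ is invertible, $T$ is rigid, a contradiction.
\end{pf}

\subsection{Splitting off a hyperbolic summand}

Set $\kappa=\imath$ if $\tau=-1$ and $\kappa=1$ otherwise. On $\hK$ let us introduce
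$$
\Xi\;=\;\begin{pmatrix}0&\overline{\kappa}J\\ \kappa J&0\end{pmatrix}\;,\qquad R_s\;=\;e^{s\Xi}\;,\qquad T_0\;=\;R_1\;.
$$
The self-adjoint unitary $\Xi$ anticommutes with $\hJ$ and commutes with $\Theta$. Hence $R_s\in\UM(\hK,\hJ,\Theta)$. The operator $T_0$ equals $e^{-1}$ on a $\Theta$-invariant Lagrangian subspace and $e$ on its orthogonal complement. This description determines $T_0$ up to isomorphism, so that $T_0\oplus T_0\cong T_0$. By Proposition~\ref{prop-rigid}, $T_0$ is not rigid.

\begin{lemma}
\label{lem-hyp}
For every $T\in\UM(\Kk,J)$ and $s>0$, the operator $(T\oplus T)R_s$ has no spectrum on $\SM^1$.
\end{lemma}

\begin{pf}
Diagonalizing $\binom{0\;\overline{\kappa}}{\kappa\;0}$ turns this operator into $S_+\oplus S_-$ with $S_\pm=Te^{\pm sJ}$. One has
$$
S_\pm^*JS_\pm-J\;=\;J(e^{\pm2sJ}-\one)\;,\qquad S_\pm JS_\pm^*-J\;=\;TJ(e^{\pm2sJ}-\one)T^*\;,
$$
and both right sides are invertible and definite. Hence neither $S_\pm$ nor $S_\pm^*$ has an approximate eigenvalue on $\SM^1$.
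\end{pf}

A family on any Krein space isomorphic to $\Kk$ is transported to $\Kk$ by an isomorphism. By Kuiper's theorem, its homotopy class does not depend on this isomorphism, even if the latter varies continuously with $x\in X$.

\begin{proposi}
\label{prop-absorb}
For every family $T$ in $\FU_\Sigma^*$, the families $T$ and $T\oplus T_0$ are homotopic.
\end{proposi}

\begin{pf}
Let $d=\dim(X)$ and let $M$ bound the norms $\|T_x\|=\|T_x^{-1}\|$. Let $\delta>0$ be small. Choose a finite open cover $(O_i)$ of $X$, with at most $d+1$ sets meeting in any point, and points $x_i$ with $\|T_x-T_{x_i}\|<\delta$ on $O_i$. Choose closed sets $Y_i\subset O_i$ whose interiors cover $X$. For each $i$ take one or two Weyl pairs of $T_{x_i}$ as in Lemma~\ref{lem-dich}. Enumerate all of them as $(\lambda_k,c_k)$, the $k$th belonging to the index $i(k)$.

\vspace{.1cm}

\noindent {\it Step 1: Approximate eigenspaces.} There are frames $\Phi_k:\ell^2\to\Kk$ with
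$$
\Phi_k^*J\Phi_k\;=\;c_k\one\;,\qquad \|T_{x_{i(k)}}\Phi_k-\lambda_k\Phi_k\|\;<\;\delta\;,
$$
such that the spaces $\Ee_k=\Ran(\Phi_k)+J\,\Ran(\Phi_k)$ and $\Theta\Ee_k$ are all mutually orthogonal.

To see this, choose the columns of the finitely many $\Phi_k$ one at a time. Given a finite dimensional space $\Ee$ invariant under $J$ and $\Theta$, one needs a unit vector $\phi\perp\Ee$ with
$$
\phi^*J\phi\;=\;c_k\;,\qquad \phi^*\Theta\phi\;=\;\phi^*J\Theta\phi\;=\;0\;,
$$
and with $(T_{x_{i(k)}}-\lambda_k\one)\phi$ as small as desired. Projecting a late vector of the Weyl sequence on $\Ee^\perp$ and slightly adjusting its components $P_\pm\phi$ achieves everything except for the two equations with $\Theta$. Do this three times, each time enlarging $\Ee$ by the new vector and its images under $J$, $\Theta$ and $J\Theta$. All unit vectors in the span of these three vectors satisfy $\phi^*J\phi=c_k$ and are approximate eigenvectors. The two remaining equations define two conics in a complex projective plane, so they have a common solution. Choosing the error of the $n$th column below $2^{-n}\delta$ proves the claim.

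Let us write $\Phi_k'$ for the frame whose columns are the images under $\Theta$ of those of $\Phi_k$.

\vspace{.1cm}

\noindent {\it Step 2: Exact eigenspaces.} After a homotopy one can assume
\begin{equation}
\label{eq-exact}
T_x\Phi_k\;=\;\lambda_k\Phi_k\qquad\mbox{for }x\in Y_{i(k)}\;.
\end{equation}
Fix $y\in X$ and let $I=\{i:y\in Y_i\}$. Let $\Phi$ be the frame made of all $\Phi_k$ and $\Phi'_k$ with $i(k)\in I$, and let $a$ be the diagonal operator made of the corresponding $\lambda_k$ and $\overline{\lambda_k}$. For $x$ near $y$ set $\Psi=T_x^{-1}\Phi a$, $u=\Psi+\Phi$ and $v=\Psi-\Phi$. Then $\|v\|\leq8M(d+1)\delta$. Since $c_k(1-|\lambda_k|^2)=0$, one has $\Psi^*J\Psi=\Phi^*J\Phi$, so $v^*Ju$ is skew-adjoint. With $u^+=(u^*u)^{-1}u^*$, the formula
$$
JA\;=\;Jvu^+-(Jvu^+)^*+(u^+)^*v^*Ju\,u^+
$$
defines a $J$-skew operator $A$ with $Au=v$ and $\|A\|\leq3\|v\|$, continuous in $x$. As $\Theta$ permutes the equations contained in $Au=v$, one can replace $A$ by $\frac12(A+\Theta A\Theta^{-1})$.

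For $x$ near $y$, the set $I$ contains all $i$ with $x\in Y_i$. The equations for these $i$ are affine in $A$, so the local solutions can be glued by a partition of unity to a family $A_x$. Now $Au=v$ means $(\one-A)^{-1}(\one+A)\Phi=\Psi$. Hence $T_x(\one-sA_x)^{-1}(\one+sA_x)$, $s\in[0,1]$, ends in a family satisfying \eqref{eq-exact}. For small $\delta$ this homotopy stays in $\FU_\Sigma$.

\vspace{.1cm}

\noindent {\it Step 3: Moving the eigenvalues.} Fix $i$, and let $\Ee^i$ be the sum of the $\Ee_k$ and $\Theta\Ee_k$ with $i(k)=i$. Consider any $S\in\FU_\Sigma$ with $S\Phi_k=\lambda_k\Phi_k$ for these $k$. We construct a path $g_i(s)$ in $\UM(\Kk,J,\Theta)$ with $g_i(0)=\one$, equal to $\one$ on $(\Ee^i)^\perp$ and independent of $S$, such that $Sg_i(s)\in\FU_\Sigma$ and $Sg_i(1)=e^{-1}$ on an isotropic $\Theta$-invariant subspace $\Ll_i\subset\Ee^i$.

In case (b), denote the two frames by $\Phi_\pm$. The idempotent $Q=c_+^{-1}\Phi_+\Phi_+^*J$ satisfies $Q^\#=Q$ and commutes with $S$. For $|\mu|=1$, multiplying $S$ by
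$$
\one+(\mu-1)Q+(\overline{\mu}-1)\Theta Q\Theta^{-1}
$$
only replaces the eigenvalues $\lambda_+$ and $\overline{\lambda_+}$ on these two summands by $\lambda_+\mu$ and its conjugate. Move $\lambda_+\mu$ within its gap to $\lambda_-$. Then $\Phi=(c_+-c_-)^{-1/2}(|c_-|^{1/2}\Phi_++c_+^{1/2}\Phi_-)$ is an isotropic frame of eigenvectors with eigenvalue $\lambda=\lambda_-$. In case (a), such a frame $\Phi$ with eigenvalue $\lambda$ is given from the start.

In both cases let $\Ll_i=\Ran(\Phi,\Phi')$ and decompose $\Kk=\Ll_i\oplus\Kk_0\oplus J\Ll_i$ orthogonally. The operator obtained so far preserves $\Ll_i$ and hence its $J$-orthogonal complement $\Ll_i\oplus\Kk_0$. So it is upper triangular, with outer diagonal entries $\lambda\oplus\overline{\lambda}$ and $\overline{\lambda}^{-1}\oplus\lambda^{-1}$. Multiply it from the right by
$$
(\mu\oplus\overline{\mu})\;\oplus\;\one\;\oplus\;(\overline{\mu}^{-1}\oplus\mu^{-1})\;\in\;\UM(\Kk,J,\Theta)\;,
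$$
where $\lambda\mu$ moves from $\lambda$ through the punctured open disc to $e^{-1}$. The middle diagonal entry is unchanged and the outer ones have no spectrum in $\Sigma$. Thus the $\Sigma$-Fredholm property is preserved, and $g_i$ is constructed.

Choose continuous $\chi_i:X\to[0,1]$ supported in $Y_i$ such that the interiors of the sets $\{\chi_i=1\}$ cover $X$. Multiply $T_x$ from the right by $g_i(s\chi_i(x))$, $s\in[0,1]$, successively for all $i$. As $g_i$ is the identity on $\Ee^j$ for $j\neq i$, these homotopies do not interfere. Afterwards $T_x=e^{-1}$ on $\Ll_i$ whenever $\chi_i(x)=1$.

\vspace{.1cm}

\noindent {\it Step 4: Splitting.} The frames $\Psi_i=(\Phi,\Phi')$ of the $\Ll_i$ all intertwine $\Theta$ with the same antiunitary on $\ell^2\oplus\ell^2$. Let $(\beta_i)$ be a partition of unity with $\chi_i=1$ on the support of $\beta_i$. Then $\Psi_x=\sum_i\beta_i(x)^{1/2}\Psi_i$ is a continuous frame of an isotropic $\Theta$-invariant subspace $\Ll_x$, on which $T_x=e^{-1}$. Hence $T_x$ is upper triangular in $\Ll_x\oplus\Kk_{0,x}\oplus J\Ll_x$. Conjugating with the $J$-unitary $s\one\oplus\one\oplus s^{-1}\one$ and letting $s$ decrease to $0$ deforms $T_x$ to its diagonal part.

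Now $(\Psi_x,J\Psi_x)$ exhibits $T_0$ as a direct summand of $T_x$, continuously in $x$. Together with a fixed isomorphism $T_0\oplus T_0\cong T_0$, this gives a continuous family of isomorphisms $T_x\oplus T_0\cong T_x$.
\end{pf}

\subsection{The group of homotopy classes}

The direct sum makes $[X,\FU^*_\Sigma]$ a commutative semigroup, with neutral element $[T_0]$ by Proposition~\ref{prop-absorb}. For a $\Sigma$-Fredholm family $T$ on any Krein space of the given kind, rigid or not, let $[T]$ denote the class of $T\oplus T_0$. Let $T^-$ denote the same family on the space with fundamental symmetry $-J$.

\begin{proposi}
\label{prop-group}
$[X,\FU^*_\Sigma]$ is an abelian group with $-[T]=[T^-]$. If $T_x-z\one$ is invertible for all $x\in X$ and $z\in\Sigma$, then $[T]=0$.
\end{proposi}

\begin{pf}
By Lemma~\ref{lem-hyp}, $T\oplus T^-$ is homotopic in $\FU_\Sigma$ to $(T\oplus T)R_1$. Next deform $T$ to $\one$ within the contractible group $\UM(\Kk,J,\Theta)$. Again by Lemma~\ref{lem-hyp}, this deforms $(T\oplus T)R_1$ to $T_0$ without any spectrum on $\SM^1$.

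Under the last hypothesis, the countable direct sum $T^\infty$ is again a $\Sigma$-Fredholm family. From $T\oplus T^\infty\cong T^\infty$ it follows that $[T]=0$ (Eilenberg's swindle).
\end{pf}

\section{Realization of unitary functions and the homotopy type}
\label{sec-real}

\subsection{Transfer functions}

Let $S=\binom{A\;B}{C\;D}$ be a family of $J$-unitaries commuting with $\Theta$ on a direct sum $\Kk\oplus\Kk'$ of Krein spaces. If $z\one-D_x$ is invertible for all $(x,z)\in X\times\Sigma$, its transfer function is
$$
G(x,z)\;=\;A_x+B_x(z\one-D_x)^{-1}C_x\;=\;z\,(\overline{z}\,S_x)^\flat\;.
$$
By Lemma~\ref{lem-red} it belongs to the group $\Uu$ of Lemma~\ref{lem-Kuiper}.

\begin{proposi}
\label{prop-transfer}
The set $\Rr$ of all transfer functions is uniformly dense in $\Uu$.
\end{proposi}

\begin{pf}
Given $S_1$ and $S_2$, extend each by the identity to $\Kk\oplus\Kk'_1\oplus\Kk'_2$. Their product has the lower right block $\binom{D_1\;\,C_1B_2}{0\;\;\;\;D_2}$ and the transfer function $G_1G_2$. Hence $\Rr$ is closed under products.

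The Lie algebra $\mathfrak u$ of $\Uu$ consists of the continuous $J$-skew Real functions. Let $\mathfrak r$ be the set of $a\in\mathfrak u$ for which there are $G_t\in\Rr$ with $G_t=\one+ta+o(t)$ as $t\downarrow0$. It is closed under sums. For $a\in\mathfrak r$, the function $e^a=\lim(G_{1/n})^n$ lies in the closure of $\Rr$. As the connected group $\Uu$ is generated by exponentials, it suffices to show that $\mathfrak r$ is dense in $\mathfrak u$.

Let $m$ be a family of bounded operators commuting with $\Theta$, and let $0<\rho<1$. Equip $\Kk'=\Kk\oplus\Kk$ with $J'=\binom{0\;J}{J\;0}$ and $\Theta\oplus\Theta$. Then $D_0=\rho\one\oplus\rho^{-1}\one$ is $J'$-unitary. The map $b=(m,\one):\Kk'\to\Kk$ has the Krein space adjoint $b^\#=J'b^*J=\binom{\one}{m^\#}$. Set
$$
S\;=\;\exp\left(\epsilon\begin{pmatrix}0&b\\-b^\#&0\end{pmatrix}\right)\begin{pmatrix}\one&0\\0&D_0\end{pmatrix}\;.
$$
Up to errors of order $\epsilon^3$, one has $A=\one-\frac{\epsilon^2}2bb^\#$, $B=\epsilon bD_0$ and $C=-\epsilon b^\#$, while $D=D_0+O(\epsilon^2)$. For small $\epsilon$ the transfer function thus exists and equals
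$$
\one-\frac{\epsilon^2}{2}\,b\,\frac{z+D_0}{z-D_0}\,b^\#+O(\epsilon^3)\;=\;\one-\frac{\epsilon^2}2\bigl(h_\rho\,m-\overline{h_\rho}\,m^\#\bigr)+O(\epsilon^3)\;,
$$
where
$$
h_\rho(z)\;=\;\frac{z+\rho}{z-\rho}\;=\;1+2\sum_{k\geq1}\rho^k\,\overline{z}^k\;.
$$
As $m$ is arbitrary, $\mathfrak r$ contains the real span of the functions $h_\rho m-\overline{h_\rho}m^\#$. A continuous real functional on $C(\SM^1)$ which vanishes on all $h_\rho$ vanishes on all $\overline{z}^k$, $k\geq0$. Hence the closure of $\mathfrak r$ contains all finite sums of functions $\overline{z}^km-z^km^\#$.

Finally, every $a\in\mathfrak u$ extends to $X\times\SM^1$ by linear interpolation across the gaps. Its Fourier coefficients commute with $\Theta$ and satisfy $a_k=-a_{-k}^\#$. So its Fej\'er sums, which converge uniformly, are such finite sums.
\end{pf}

\subsection{Unitary functions as reductions}

\begin{proposi}
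\label{prop-real}
Let $f$ be a continuous equivariant function from $X\times\Sigma$ to the unitaries on $\Kk$, and let $\epsilon>0$. Then there is a family $S$ of $J$-unitaries commuting with $\Theta$ on a direct sum $\Kk\oplus\Kk'$ of Krein spaces such that $V(\overline{z}\,S_x)$ is regular and
$$
\|r(V(\overline{z}\,S_x))-f(x,z)\|\;<\;\epsilon\qquad\mbox{for all }(x,z)\in X\times\Sigma\;.
$$
\end{proposi}

\begin{pf}
Let $\Phi(x,z)$ be Real frames for $\Lambda_{f(x,z)}^\perp$ as in Lemma~\ref{lem-Kuiper}, and let $\Psi=2^{-1/2}\binom\one\one$ be the frame of $\Delta$. For $t>0$ set
$$
g_t\;=\;t^{-1}\,\Psi\Phi^*+t\,\hJ\Psi\Phi^*\hJ\;.
$$
This Real function maps $\Phi$ to $t^{-1}\Psi$ and $\hJ\Phi$ to $t\hJ\Psi$, so its values are $\hJ$-unitary. The graph of $g_t$ is the range of
$$
(v,w)\;\mapsto\;\bigl(\hJ\Phi v+t\,\Phi w,\;t\,\hJ\Psi v+\Psi w\bigr)\;.
$$
As $t\to0$ it converges uniformly to the Lagrangian subspace $\Lambda_f\times\Delta$. Hence $V(g_t)$ converges uniformly to the unitary $W$ on $\hK$ with $\Lambda_W=\Lambda_f\times\Delta$.

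The points of $\Lambda_W$ are given by $(\phi_1,\phi_2)\in\Lambda_f$ and $\psi_1=\psi_2$. Writing $\psi_2=\phi_2+\omega$, the map in Lemma~\ref{lem-red}(i) takes the value $(P_+\phi_1+P_-\phi_2+P_-\omega,\,\omega)$. It is bijective by \eqref{eq-xi}. Therefore $W$ is regular for $\hK=\Kk\oplus\Kk$, and setting $\omega=0$ shows $r(W)=f$. Fix $t$ so small that $V(g_t)$ is regular with reduction $\frac\epsilon2$-close to $f$.

By Proposition~\ref{prop-transfer} for $\hK$, there is a family $S$ on some $\hK\oplus\Kk''$ whose transfer function $G$ is as close as desired to $z\,g_t$. By Lemma~\ref{lem-red}(ii), the reduction of $V(\overline{z}\,S)$ to $\hK$ is $V(\overline{z}\,G)$, which is close to $V(g_t)$. A second reduction to the first summand $\Kk$ of $\hK$ concludes the proof.
\end{pf}

\subsection{The homotopy type of the $\Sigma$-Fredholm operators}

Let $\MM_\Sigma$ be the space of continuous equivariant maps $\Sigma\to\UM_\ess(\Kk)$ with the uniform topology. Its standard properties are collected in Proposition~\ref{prop-app} of the appendix.

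\begin{theo}
\label{theo-main}
For every non-empty closed $\Sigma\subset\SM^1$, in the complex case and for each of the four kinds of Real structure, the map
$$
\Vv\,:\,\FU^*_\Sigma\;\to\;\MM_\Sigma\;,\qquad\Vv(T)(z)\;=\;V(\overline{z}\,T)\;,
$$
is a homotopy equivalence. If $\Sigma$ is connected, its domain is all of $\FU_\Sigma$.
\end{theo}

\begin{pf}
The map $\Vv$ respects direct sums, and $\Vv(T_0)$ has no spectrum at $1$. By Propositions~\ref{prop-group} and \ref{prop-app}, it therefore induces a group homomorphism $[X,\FU_\Sigma^*]\to[X,\MM_\Sigma]$ sending $[T]$ to $[\Vv(T)]$. Let us show that it is bijective.

\vspace{.1cm}

\noindent {\it Surjectivity.} Given a family $f$ in $\MM_\Sigma$, choose $S$ by Proposition~\ref{prop-real}. For small $\epsilon$, the reduction $r(\Vv(S))$ is a family in $\MM_\Sigma$ homotopic to $f$. Hence $S$ is $\Sigma$-Fredholm, and Lemma~\ref{lem-redhom} gives $[\Vv(S)]=[f\oplus(-\one)]=[f]$.

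\vspace{.1cm}

\noindent {\it Injectivity.} Let $T$ be a family in $\FU_\Sigma^*$ and let $f_t$ be a homotopy in $\MM_\Sigma$ from $\Vv(T)$ to $-\one$. Apply Proposition~\ref{prop-real} on $X\times[0,1]$ with small $\epsilon$. This gives a homotopy $S_t$ of $\Sigma$-Fredholm families for which $S_1-z\one$ is invertible for all $z\in\Sigma$. By Proposition~\ref{prop-group},
$$
[S_0]\;=\;[S_1]\;=\;0\;.
$$
It remains to compare $S_0$ with $T$. The reduction of $V(\overline{z}\,S_0)$ is $\epsilon$-close to $V(\overline{z}\,T)$, so it lies in the open range of $V$. By Lemma~\ref{lem-red}(ii), $S_0$ has a transfer function $G$, and $G(x,z)$ is uniformly as close to $T_x$ as desired if $\epsilon$ is small. On $\Kk\oplus\Kk\oplus\Kk'$ consider the $J$-unitaries
$$
(T^-\oplus S_0)\,(R_s\oplus\one)\;,\qquad s\in[0,1]\;.
$$
After subtracting $z\one$, the $\Kk'$-corner is the invertible operator $D-z\one$, and the Schur complement is
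$$
(T_x\oplus G(x,z))\,R_s-z\one\;.
$$
This is uniformly close to $(T_x\oplus T_x)R_s-z\one$. The latter is Fredholm for $s=0$ and invertible for $s>0$ by Lemma~\ref{lem-hyp}, and its parameters range over a compact set. So for small $\epsilon$, the Schur complement is Fredholm for all $s$ and invertible for $s=1$. Proposition~\ref{prop-group} gives $[T^-]+[S_0]=0$, and hence $[T]=0$.

\vspace{.1cm}

\noindent {\it Conclusion.} Taking a point for $X$ shows that $\Vv$ is bijective on $\pi_0$. Taking spheres shows that it is injective on each $\pi_k$, and surjective up to the action of $\pi_1(\MM_\Sigma)$. This action is trivial by Proposition~\ref{prop-app}. Thus $\Vv$ is a weak homotopy equivalence. Both spaces are metrizable absolute neighborhood retracts, so it is a homotopy equivalence \cite{Pal}. The last claim is part of Proposition~\ref{prop-rigid}.
\end{pf}

In the complex case, the intersection index $\IN(\Gamma,z)$ of a loop $\Gamma=(T_t)$ is the spectral flow of $t\mapsto V(\overline{z}\,T_t)$ through $1$.

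\begin{coro}
\label{coro-loops}
In the complex case, $\Gamma\mapsto\IN(\Gamma,\,\cdot\,)$ is an isomorphism from the fundamental group of each component of $\FU_\Sigma^*$ onto $C(\Sigma,\ZM)$. If $\Sigma\neq\SM^1$, then $\FU_\Sigma^*$ is connected.
\end{coro}

\begin{pf}
By Theorem~\ref{theo-main} and Proposition~\ref{prop-app}, $\pi_0=K^{-1}(\Sigma)$, which vanishes for $\Sigma\neq\SM^1$. Moreover, $\pi_1=K^{-2}(\Sigma)\cong K^0(\Sigma)$. Over each point $z$, this Bott isomorphism is the spectral flow, up to a conventional sign. For a closed subset of the circle, the rank identifies $K^0(\Sigma)$ with $C(\Sigma,\ZM)$.
\end{pf}

\section{Essentially $\SM^1$-gapped $J$-unitaries}
\label{sec-gapped}

\subsection{General position}

From now on $\FU=\FU_{\SM^1}$, and $\GU\subset\FU$ consists of the operators with only discrete spectrum on $\SM^1$. Both sets are taken inside $\UM(\Kk,J,\Theta)$. By the analytic Fredholm theorem, $T\in\FU$ lies in $\GU$ if and only if $T-z\one$ is invertible for some $z\in\SM^1$. In particular, $\GU$ is open.

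\begin{theo}
\label{theo-gapped}
In all five cases, $\GU$ is dense in $\FU$ and the inclusion is a homotopy equivalence.
\end{theo}

\begin{pf}
Fix $d\geq0$ and distinct points $z_0,\ldots,z_d\in\SM^1$ with positive imaginary part. Let $Z$ be the closed set of those $T\in\FU$ for which no $T-z_j\one$ is invertible. Then $\FU\setminus Z\subset\GU$. Let us show that $Z$ has codimension at least $d+1$.

For $S\in Z$, the spaces $\Nn_j=\Ker(S-z_j\one)=\Ker(V(\overline{z_j}S)-\one)$ are non-zero and finite dimensional. For $T$ near $S$, the unitary $V(\overline{z_j}T)$ is regular for $\Nn_j\oplus\Nn_j^\perp$. Let $r_j(T)\in\UM(\Nn_j)$ be its reduction. Then $T\in Z$ if and only if each $r_j(T)$ has the eigenvalue $1$. This condition defines a finite union of submanifolds of $\prod_j\UM(\Nn_j)$ of codimension at least $d+1$.

The map $(r_0,\ldots,r_d)$ is a submersion at $S$. Indeed, let $A$ be $J$-skew and differentiate the identity $V(T)(P_++P_-T)=P_+T+P_-$ along $T=\overline{z_j}Se^{tA}$ at $t=0$. For $\phi,\psi\in\Nn_j$ this gives
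$$
\psi^*\,\partial_tr_j\,\phi\;=\;\psi^*\,\partial_tV\,\phi\;=\;\psi^*J\,\overline{z_j}SA\phi\;=\;\psi^*JA\phi\;.
$$
The $\Nn_j$ and $\Theta\Nn_j$ are eigenspaces for distinct eigenvalues and hence linearly independent. So there is a skew-hermitian form $JA_0$ with prescribed restrictions to the $\Nn_j$ which vanishes on each $\Theta\Nn_j$. The operator $A=A_0+\Theta A_0\Theta^{-1}$ commutes with $\Theta$ and gives the same restrictions to the $\Nn_j$.

Now let $x\mapsto T_x\in\FU$ be smooth on a neighborhood of the closed $d$-ball. By compactness, there is a finite dimensional subspace $\mathfrak w$ of the Lie algebra such that, near every $x$ in the ball with $T_x\in Z$, the above local maps evaluated on $T_xe^A$ are submersive in $A\in\mathfrak w$ for small $A$. Thus the pairs $(x,A)$ with $x$ in the ball, $A$ small and $T_xe^A\in Z$ lie in finitely many manifolds of dimension less than $\dim(\mathfrak w)$. Their projection to $\mathfrak w$ has measure zero. Hence there are arbitrarily small $A$ with $T_xe^A\in\GU$ on the whole ball.

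The case $d=0$ gives the density. In general, every continuous map from the ball to $\FU$ can be made smooth, and then moved into $\GU$, by uniformly small homotopies. If its boundary values lie in the open set $\GU$, they stay there. So the inclusion is a weak homotopy equivalence of metrizable Banach manifolds, and hence a homotopy equivalence \cite{Pal}.
\end{pf}

\subsection{Homotopy groups and completeness of the signature}

\begin{coro}
\label{coro-groups}
In the complex case, $[X,\GU]\cong[X,\FU]\cong K^0(X)\oplus K^{-1}(X)$, so that $\pi_k\cong\ZM$ for all $k\geq0$. With a Real structure,
$$
[X,\GU]\;\cong\;[X,\FU]\;\cong\;KO^{1-j}(X)\oplus KO^{-j}(X)\;,
$$
and the homotopy groups, which are $8$-periodic, are as follows:
$$
\begin{array}{c|c||c|c|c|c|c|c|c|c}
(\eta,\tau)&j&\pi_0&\pi_1&\pi_2&\pi_3&\pi_4&\pi_5&\pi_6&\pi_7\\ \hline
(1,1)&1&\ZM\oplus\ZM_2&\ZM_2^2&\ZM_2&\ZM&\ZM&0&0&\ZM\\
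(-1,-1)&3&\ZM_2&\ZM&\ZM&0&0&\ZM&\ZM\oplus\ZM_2&\ZM_2^2\\
(-1,1)&5&\ZM&0&0&\ZM&\ZM\oplus\ZM_2&\ZM_2^2&\ZM_2&\ZM\\
(1,-1)&7&0&\ZM&\ZM\oplus\ZM_2&\ZM_2^2&\ZM_2&\ZM&\ZM&0
\end{array}
$$
\end{coro}

\begin{pf}
By Theorems~\ref{theo-main} and \ref{theo-gapped} and Proposition~\ref{prop-app}, the groups are $K^{-1}(X\times\SM^1)$ and $KR^{-j}(X\times\SM^1)$. Restriction to the fixed point $1\in\SM^1$ splits off $K^{-1}(X)$ and $KO^{-j}(X)$ respectively. The complement of this point is the line $\imath\RM$ with complex conjugation. By Bott periodicity, and by Atiyah's $(1,1)$-periodicity \cite{Ati} in the Real case, it contributes $K^0(X)$ and $KO^{1-j}(X)$. The table results from the values $\ZM,\ZM_2,\ZM_2,0,\ZM,0,0,0$ of $KO^{-n}({\rm pt})$ for $n=0,\ldots,7$.
\end{pf}

Let us recall the invariants of \cite[Theorem~6]{SV}, all of which are locally constant on $\GU$. For the kind $(1,1)$, $\Sec(T)\in\ZM_2$ is the parity of the signature of $J$ on the generalized eigenspace of the eigenvalue $1$. For the kind $(-1,-1)$, $\Sig_2(T)\in\ZM_2$ is the parity of half the total algebraic multiplicity of the unit eigenvalues. For the kind $(-1,1)$, the signature is even.

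\begin{coro}
\label{coro-complete}
The components of $\GU$ are labelled bijectively by $\Sig\in\ZM$ in the complex case, by $(\Sig,\Sec)\in\ZM\times\ZM_2$ for the kind $(1,1)$, by $\Sig_2\in\ZM_2$ for the kind $(-1,-1)$, and by $\Sig\in2\,\ZM$ for the kind $(-1,1)$. For the kind $(1,-1)$, $\GU$ is connected. These invariants have unique continuous extensions to $\FU$, where they label the components as well.
\end{coro}

\begin{pf}
The invariants are additive under direct sums, so they define homomorphisms on the group $\pi_0(\GU)$. These are surjective. Indeed, $T_0\oplus(\pm1)$, with $J=1$ on the additional line, has $\Sig=1$ and realizes both values of $\Sec$. For $\eta=-1$, adding the identity on $\CM^2$ to $T_0$ gives $\Sig=2$ or $\Sig_2=1$ respectively. By Corollary~\ref{coro-groups}, source and target are isomorphic finitely generated abelian groups, so a surjection between them is injective. The last claim follows from Theorem~\ref{theo-gapped}.
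\end{pf}

By density and the spectral flow formula of \cite[Section~5.3]{SB}, the extension of $\Sig$ to $\FU$ is $-\SF(\Vv(T))$. In this sense, Theorem~\ref{theo-main} extends that formula to arbitrary families and shows that $\Vv$ loses no information.

\subsection{Unbounded $J$-isometries}

In the complex case, let $\GI$ be the set of closed densely defined operators $T$ with $(T\phi)^*JT\psi=\phi^*J\psi$ on the domain, whose spectrum meets $\SM^1$ only in isolated eigenvalues of finite algebraic multiplicity. It is equipped with the gap topology, and $\Sig$ is defined as before.

\begin{coro}
\label{coro-unb}
The path components of $\GI$ are the sets $\Sig^{-1}(\{n\})$, $n\in\ZM$.
\end{coro}

\begin{pf}
Given $T\in\GI$, choose $\zeta\in\SM^1$ in its resolvent set. Then $H=\imath(\zeta\one+T)(\zeta\one-T)^{-1}$ is bounded, $J$-hermitian, and has only discrete spectrum on $\RM$. Locally it depends norm continuously on $T$. Hence $\Sig$ is locally constant by the corresponding fact for $H$ \cite[Theorem~4]{SV}.

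The Riesz projections of $H$ for the upper half-plane, the real axis and the lower half-plane decompose $\Kk=\Ee_<+\Ee_=+\Ee_>$. The space $\Ee_=$ is finite dimensional and $J$-orthogonal to the other two, which are isotropic and put in duality by $J$. On $\Ee_<$, the operator $T=\zeta(H-\imath\one)(H+\imath\one)^{-1}$ is a bounded operator $a$ of spectral radius less than $1$. On $\Ee_>$, it is the inverse of the dual operator $a^\dagger$. Since $T$ is single-valued and densely defined, $a$ has dense range and is injective.

Conversely, keeping $T$ fixed on $\Ee_=$, every $a$ with these properties defines an element of $\GI$, whose graph depends continuously on $a$. Scale $a$ until $\|a\|\leq\frac12$. In the polar decomposition $a=u|a|$, the factor $u$ is unitary. The path $u((1-s)|a|+\frac s2\one)$ then joins $T$ within $\GI$ to an element of $\GU$, and Corollary~\ref{coro-complete} applies.
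\end{pf}

\section{Examples}
\label{sec-ex}

Both examples concern the complex case.

\vspace{.2cm}

\noindent {\bf Example 1} Let $\Sigma$ be disconnected and choose $\lambda_\pm$ in two different gaps. There is an admissible $p$ with $\pm p(\lambda_\pm)>0$, so $T=\lambda_+P_++\lambda_-P_-$ is rigid. Thus $T$ and $T\oplus T_0$ lie in different components of $\FU_\Sigma$, although their images under $\Vv$ are homotopic. Consequently, $\Vv$ is a homotopy equivalence on all of $\FU_\Sigma$ if and only if $\Sigma$ is connected. \hfill$\diamond$

\vspace{.2cm}

\noindent {\bf Example 2} The loop $T_0\oplus e^{\imath t}$, with $J=1$ on the additional line, has intersection index $1$. By Corollary~\ref{coro-loops} and Theorem~\ref{theo-gapped}, it generates the fundamental group of the component of $\GU$ with $\Sig=1$. In \cite[Section~6.5]{SB}, a loop in $\FU$ with index $2$ is constructed which passes twice through operators whose spectrum fills an annulus. It represents twice a generator. By the proof of Theorem~\ref{theo-gapped}, an arbitrarily small perturbation moves the entire loop into $\GU$. \hfill$\diamond$

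\appendix

\section{Reminders on essentially gapped unitaries}

Let $X\times\Sigma$ carry the involution $(x,z)\mapsto(x,\overline{z})$. The following description of odd $KR$-groups is contained in \cite{BL}. For $j=1,3,5,7$, the group $KR^{-j}(X\times\Sigma)$ consists of the homotopy classes, stable under adding $\one$, of unitary matrix functions with $f(x,\overline{z})=\Theta f(x,z)^\tau\Theta^{-1}$. Here $\Theta^2=\eta\one$, and $(\eta,\tau)$ is $(1,1)$, $(-1,-1)$, $(-1,1)$, $(1,-1)$ respectively. The addition is the direct sum.

\begin{proposi}
\label{prop-app}
$\MM_\Sigma$ is an absolute neighborhood retract, and sufficiently small perturbations of a family in $\MM_\Sigma$ are homotopic to it. Under the direct sum, $[X,\MM_\Sigma]$ is the group $K^{-1}(X\times\Sigma)$ or $KR^{-j}(X\times\Sigma)$. Families without spectrum at $1$, such as $-\one$, represent zero. The fundamental group of $\MM_\Sigma$ acts trivially on all $\pi_k(\MM_\Sigma)$.
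\end{proposi}

\begin{pf}
The map $A\mapsto A|A|^{-1}$ on invertible operators commutes with the adjoint and with conjugation by $\Theta$. So it retracts an open subset of a real Banach space of equivariant functions onto $\MM_\Sigma$. This gives the first sentence.

Given a family $f$, there is an arc around $1$ which contains no essential spectrum of any $f(x,z)$. Deform the identity of $\SM^1$ into a map equal to $-1$ outside of this arc, through maps which commute with complex conjugation and send only $1$ to $1$. By functional calculus, this deforms $f$ so that $f+\one$ is compact. If there is no spectrum at $1$, a small arc even gives $f=-\one$. Compressing $f+\one$ to a large finite dimensional $\Theta$-invariant subspace and retracting then deforms $f$ to $f'\oplus(-\one)$ with a matrix function $f'$. The same applies to homotopies. Hence $f\mapsto-f'$ identifies $[X,\MM_\Sigma]$ with the stable homotopy classes described above. By Kuiper's theorem, the identification of $\Kk\oplus\Kk$ with $\Kk$ is irrelevant here.

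Finally let $\alpha:\SM^1\to\MM_\Sigma$ and $\beta:\SM^k\to\MM_\Sigma$ be based at $y$, and choose $y'$ with $y\oplus y'$ homotopic to $-\one$. Consider $\alpha\oplus\beta\oplus y'$ on $\SM^1\times\SM^k$. Rotating the first two summands into each other over $\SM^k$ shows that its restriction to $\SM^1\vee\SM^k$ is homotopic to $(\alpha\vee\beta)\oplus y\oplus y'$, and hence to $\alpha\vee\beta$. So $\alpha\vee\beta$ extends to the product, which means that $\alpha$ acts trivially on $\beta$.
\end{pf}

\end{document}
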